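# A thin revised GCH and the exceptional cofinalities in Shelah's accessibility theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that a cardinal $\lambda$ of cofinality above a singular strong limit $\mu$ is accessible at all but finitely many cofinalities below $\mu$. We prove in ZFC that there are no exceptions when $\lambda$ is the successor of a regular cardinal, and more generally under a covering condition. In these cases the revised GCH has a witness with fewer than $\lambda$ members below each $\delta<\lambda$. We also bound the exceptional set for singular cardinals and for a class of their successors, show that exceptions can occur, and obtain super black boxes for arbitrary colourings at cofinalities not previously covered.

## 1. Introduction

Throughout, $\mu$ is a singular strong limit cardinal, *small* means of cardinality $<\mu$, and $\lambda$ is a cardinal with $\operatorname{cf}\lambda>\mu$. Cofinalities of families of sets refer to inclusion.

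For a set $\mathfrak d$ of regular cardinals, $\mathrm{Acc}_\mu(\lambda,\mathfrak d)$ is the following statement.

> There are $\kappa<\mu$ and families $\mathcal P_\delta\subseteq[\delta]^{<\mu}$ of size $<\lambda$, for $\delta<\lambda$, such that every small $A\subseteq\lambda$ has a colouring $c:[A]^2\to\kappa$ with this property: if $B\subseteq A$ is nonempty and homogeneous, has no last element, and $\operatorname{cf}(\sup B)\notin\mathfrak d$, then $B\in\mathcal P_{\sup B}$.

### Previous results

The main theorem of Shelah's paper [1, 3.1] is that $\mathrm{Acc}_\mu(\lambda,\mathfrak d)$ holds for some finite $\mathfrak d$. For singular $\lambda$ it is stated there along a club of order type $\operatorname{cf}\lambda$. The set $\mathfrak d$ obtained always contains $\aleph_0$. Its other members come from a tree of pcf representations, and no bound on their number is given. Shelah raises the possibility of taking $\mathfrak d=\{\aleph_0\}$ in [1, 3.4(2)].

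To my knowledge, later work has improved the consequences of this theorem but not its exceptional set.

- The diamond corollary was superseded in [3]: $2^\chi=\chi^+$ implies diamond at every cofinality other than $\operatorname{cf}\chi$.
- For arbitrary colourings, the super black box (middle diamond) at $\operatorname{cf}(2^\nu)$ is known at cofinalities $\theta$ outside Shelah's finite set [1, 4.7]. It is also known when trees of size $<2^\nu$ have fewer than $2^\nu$ branches of length $\theta$ [4]; see also [6].
- The 2026 preprint [5] treats all cofinalities, but restricts to continuous colourings.

### New results

Consider the condition

**(Cov)** There is a regular $\chi$ with $\mu<\chi<\lambda$ such that $\operatorname{cf}([\delta]^{<\chi})<\lambda$ for every $\delta<\lambda$.

**Theorem A (thin revised GCH).** Suppose that $\lambda$ is the successor of a regular cardinal, or more generally satisfies (Cov). Then there are $\kappa<\mu$ and a family $\mathcal P\subseteq[\lambda]^{<\mu}$, closed under subsets, such that:

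1. every small subset of $\lambda$ is the union of at most $\kappa$ members of $\mathcal P$;
2. for each $\delta<\lambda$, fewer than $\lambda$ members of $\mathcal P$ are subsets of $\delta$.

In particular, $\mathrm{Acc}_\mu(\lambda,\emptyset)$ holds.

This removes every exception, including $\aleph_0$, and replaces the colouring of pairs by a colouring of points.

**Theorem B.** Let $\lambda=\chi^+$ with $\chi$ singular. If $\operatorname{pp}(\chi)>\chi^+$, then $\mathrm{Acc}_\mu(\lambda,\{\operatorname{cf}\chi\})$. The same holds in the elementary case where $\nu^{<\mu}\le\chi$ for all $\nu<\chi$.

**Theorem C.** For every singular $\lambda$,
$$\mathrm{Acc}_\mu(\operatorname{cf}\lambda,\mathfrak d)\ \Longrightarrow\ \mathrm{Acc}_\mu(\lambda,\mathfrak d\cup\{\aleph_0\}).$$

By Theorems A and C, Shelah's suggestion $\mathfrak d=\{\aleph_0\}$ is correct whenever $\operatorname{cf}\lambda$ is the successor of a regular cardinal. Under large cardinals it is false for some $\lambda$.

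**Proposition D.** Suppose $\mu$ is a limit of strongly compact cardinals and $\chi\ge\mu$ is a strong limit with $\operatorname{cf}\chi<\mu$. Then $\mathrm{Acc}_\mu(\chi^+,\mathfrak d)$ implies $\operatorname{cf}\chi\in\mathfrak d$.

**Theorem E (super black box).** Let $\nu\ge\mu$, $\lambda=2^\nu$ and $\lambda_0=\operatorname{cf}\lambda$. Let $\theta<\mu$ be regular. Assume one of the following:

- (i) $\lambda$ is the successor of a regular cardinal;
- (ii) $\theta>\aleph_0$, and either $\lambda_0$ is the successor of a regular cardinal or $\lambda$ satisfies (Cov).

Then there are a stationary $S\subseteq\{\delta<\lambda_0:\operatorname{cf}\delta=\theta\}$ and clubs $C_\delta\subseteq\delta$ of order type $\theta$, for $\delta\in S$, with the following property. For every cardinal $2\le\sigma<\mu$ and arbitrary maps $F_\delta:{}^{C_\delta}\lambda\to\sigma$, there is $c:S\to\sigma$ such that, for each $f:\lambda_0\to\lambda$,
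$$\{\delta\in S:F_\delta(f\restriction C_\delta)=c(\delta)\}\ \text{ is stationary.}$$
In case (i), any two of the $C_\delta$ agree below each common non-accumulation point.

For example, if $2^\mu=\mu^{++}$, Theorem E covers every regular $\theta<\mu$, whatever the value of $2^{\mu^+}$. This includes $\aleph_0$, and it includes $\operatorname{cf}\mu$, where the tree hypothesis of [4] fails.

### What remains open

I do not obtain a bound on $|\mathfrak d|$ for every $\lambda$. Theorems A–C and Lemma 2 below give a set $\mathfrak d$ with at most one uncountable member, unless $\lambda_0=\operatorname{cf}\lambda$ is of one of two kinds:

- $\lambda_0=\chi^+$, where $\chi$ is singular, $\operatorname{pp}(\chi)=\chi^+$, and $\nu^{<\mu}>\chi$ for some $\nu<\chi$;
- $\lambda_0$ is a weakly inaccessible limit of singular cardinals $\nu$ with $\operatorname{cf}([\nu]^{<\nu})\ge\lambda_0$.

## 2. Preliminaries

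A *$\kappa$-base* on a set $X$ is a family of small subsets of $X$, closed under subsets, such that every small subset of $X$ is the union of at most $\kappa$ of its members.

**Revised GCH** (Shelah [2]; also [1, §1]). For every cardinal $\nu\ge\mu$ there is an infinite $\kappa<\mu$ such that $\nu$ has a $\kappa$-base of size $\nu$.

We also use two classical theorems (see [10]). The Erdős–Rado theorem says that $(2^\kappa)^+\to(\kappa^+)^2_\kappa$ for infinite $\kappa$. Hajnal's set mapping theorem says that, for infinite $\rho$, a set mapping on $\rho^+$ with values of size $<\rho$ has a free set of size $\rho^+$.

**Lemma 1.** There is an infinite $\kappa<\mu$ such that every set of size $<\lambda$ has a $\kappa$-base of size $<\lambda$.

*Proof.* For each $\alpha\in[\mu,\lambda)$, the revised GCH gives a $\kappa_\alpha$-base on $\alpha$ of size $|\alpha|$. Since $\operatorname{cf}\lambda>\mu$, one value of $\kappa_\alpha$ occurs unboundedly often. A base on a set restricts to a base on any subset. ∎

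For the $\lambda$ under discussion, fix such a $\kappa$. For $|X|<\lambda$, let $\mathcal Q(X)$ be a $\kappa$-base on $X$ of least size. Then $|X|\le|Y|<\lambda$ implies $|\mathcal Q(X)|\le|\mathcal Q(Y)|<\lambda$.

**Lemma 2.** (Cov) holds if $\lambda$ is the successor of a regular cardinal. If $\lambda$ is weakly inaccessible and (Cov) fails, then $\operatorname{cf}([\nu]^{<\nu})\ge\lambda$ for unboundedly many singular $\nu<\lambda$.

*Proof.* For regular $\chi$ we have $\operatorname{cf}([\chi]^{<\chi})=\chi$, which gives the first claim.

For the second, take any regular $\chi\in(\mu,\lambda)$. Let $\nu$ be least with $\operatorname{cf}([\nu]^{<\chi})\ge\lambda$. It is a cardinal in $(\chi,\lambda)$. If $\mathcal C$ is cofinal in $[\nu]^{<\nu}$, then
$$\lambda\le\operatorname{cf}([\nu]^{<\chi})\le\sum_{Y\in\mathcal C}\operatorname{cf}([Y]^{<\chi}).$$
Each summand is $<\lambda$, so $|\mathcal C|\ge\lambda$. In particular $\nu$ is singular. ∎

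## 3. Proof of Theorem A

The idea of enlarging a set and collapsing it comes from Shelah's construction of partial squares ([7, §4]; see also [8]). We combine it with two applications of the revised GCH. The first controls the initial segments of the enlarged set. The second decomposes the collapsed image of the original set.

Let $\chi$ witness (Cov). For $\delta<\lambda$, choose a cofinal $\mathcal C_\delta\subseteq[\delta]^{<\chi}$ of least size. These sizes are below $\lambda$ and nondecreasing in $\delta$. Put
$$\mathcal Z_\delta=\Big\{\bigcup r:r\in\mathcal Q(\mathcal C_\delta)\Big\}.$$

**Lemma 3.** For all small $A,\Delta\subseteq\lambda$, there is $Z\in[\lambda]^{<\chi}$ such that $A\subseteq Z$ and $Z\cap\delta\in\mathcal Z_\delta$ for every $\delta\in\Delta$.

*Proof.* Build an increasing continuous sequence $\langle Z_\xi:\xi\le\kappa^+\rangle$ with $Z_0=A$. Given $Z_\xi$, choose $Y_{\xi,\delta}\in\mathcal C_\delta$ containing $Z_\xi\cap\delta$ for each $\delta\in\Delta$, and let
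$$Z_{\xi+1}=Z_\xi\cup\bigcup_{\delta\in\Delta}Y_{\xi,\delta}.$$
All these sets have size $<\chi$, because $\chi>\mu$ is regular. Let $Z=Z_{\kappa^+}$.

Fix $\delta\in\Delta$. For every $\xi<\kappa^+$,
$$Z_\xi\cap\delta\subseteq Y_{\xi,\delta}\subseteq Z_{\xi+1}\cap\delta.$$
The small set $\{Y_{\xi,\delta}:\xi<\kappa^+\}$ is the union of at most $\kappa$ members of $\mathcal Q(\mathcal C_\delta)$. One of them, say $r$, contains $Y_{\xi,\delta}$ for unboundedly many $\xi<\kappa^+$. Then $\bigcup r=Z\cap\delta$. ∎

For a set $Y$ of ordinals, let $\pi_Y:Y\to\operatorname{otp}Y$ be the order isomorphism and let $s(Y)=\sup\{\alpha+1:\alpha\in Y\}$. Define
$$\mathcal R_\delta=\{\pi_Y^{-1}[q]:Y\in\mathcal Z_\delta,\ q\in\mathcal Q(\chi)\},$$
$$\mathcal P=\{u\in[\lambda]^{<\mu}:B\in\mathcal R_{s(B)}\text{ for every }B\subseteq u\}.$$

The family $\mathcal P$ is closed under subsets. Its members contained in $\delta$ lie in $\bigcup_{\gamma\le\delta}\mathcal R_\gamma$. This union has size at most
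$$|\delta+1|\cdot|\mathcal Q(\mathcal C_\delta)|\cdot|\mathcal Q(\chi)|<\lambda,$$
which proves (2).

For (1), let $A$ be small. Apply Lemma 3 with $\Delta=\{s(B):B\subseteq A\}$, a small subset of $\lambda$. Since $\operatorname{otp}Z<\chi$, we can write
$$\pi_Z[A]=\bigcup_{k<\kappa}q_k,\qquad q_k\in\mathcal Q(\chi).$$
Then $A$ is the union of the sets $A_k=\pi_Z^{-1}[q_k]$.

Let $B\subseteq A_k$ and $\delta=s(B)$. Then $Y=Z\cap\delta$ belongs to $\mathcal Z_\delta$, and $\pi_Y=\pi_Z\restriction Y$. Also $\pi_Y[B]\subseteq q_k$, so $\pi_Y[B]\in\mathcal Q(\chi)$. Hence $B\in\mathcal R_\delta$. This shows that $A_k\in\mathcal P$.

Finally, colour a pair $\alpha<\beta$ from $A$ by the least $k$ with $\alpha\in A_k$. A homogeneous set without a last element lies in one $A_k$. So the families $\mathcal P_\delta=\mathcal P\cap[\delta]^{<\mu}$ witness $\mathrm{Acc}_\mu(\lambda,\emptyset)$. ∎

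## 4. Proof of Theorem B

Let $\sigma=\operatorname{cf}\chi$, and fix injections $e_\beta:\beta\to\chi$ for $\beta<\lambda$.

**Claim.** There are $\kappa'<\mu$ and families $\mathcal W_\delta\subseteq[\delta]^{<\mu}$ of size $\le\chi$ with the following property. Every small $A\subseteq\lambda$ has a colouring $d:A\to\kappa'$ such that each nonempty monochromatic $B$ with no last element and $\operatorname{cf}(\sup B)\ne\sigma$ has a cofinal subset contained in a member of $\mathcal W_{\sup B}$.

*Proof.* Observe first that if $\delta=\sup B$ is an increasing union of $\sigma$ sets and $\operatorname{cf}\delta\ne\sigma$, then one of those sets meets $B$ cofinally.

In the elementary case, write $\delta$ as an increasing union of $\sigma$ sets of size $<\chi$. Let $\mathcal W_\delta$ consist of all their small subsets, and take $d$ constant.

Now suppose $\operatorname{pp}(\chi)>\chi^+$. By pcf theory [9], there is an increasing sequence $\langle\chi_i:i<\sigma\rangle$ of regular cardinals above $\sigma$, cofinal in $\chi$, such that any $\chi^+$ members of $\prod_i\chi_i$ are eventually dominated by a single member. (Take a set witnessing $\operatorname{pp}(\chi)>\chi^+$, remove the pcf generator for $\chi^+$, and pass to a cofinal subset of order type $\sigma$.)

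We use Shelah's construction of free families from such a product. Write each $\delta<\lambda$ as an increasing union $\bigcup_{i<\sigma}A^\delta_i$ with $|A_i^\delta|<\chi_i$. Recursively choose $f_\beta\in\prod_i\chi_i$, for $\beta<\lambda$, so that for each $\delta<\lambda$ and all sufficiently large $i$,
$$f_\alpha(i)<f_\beta(i)\quad\text{for all }\alpha\in A_i^\delta\cap\beta.$$
This requires dominating only $\lambda$ functions at each step.

Let $Y_i^\delta$ be the set of $\beta\in A_i^\delta$ for which this inequality holds at every coordinate from $i$ on. These sets increase with $i$ and have union $\delta$. The map $\beta\mapsto f_\beta(i)$ is injective on $Y_i^\delta$. Let $\mathcal W_\delta$ consist of the small sets
$$\{\beta\in Y_i^\delta:f_\beta(i)\in q\},\qquad i<\sigma,\quad q\in\mathcal Q(\chi).$$

Given $A$, put $I=\sigma$ if $\sigma<\mu$. If $\sigma>\mu$, put $I=\{i\}$, where $i$ is so large that $A\cap\delta\subseteq Y_i^\delta$ whenever $\delta$ is the supremum of a subset of $A$.

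For each $i\in I$, write $\{f_\beta(i):\beta\in A\}=\bigcup_{k<\kappa}q_{i,k}$ with $q_{i,k}\in\mathcal Q(\chi)$. Let $d(\beta)$ record, for each $i\in I$, the least $k$ with $f_\beta(i)\in q_{i,k}$. This uses at most $\kappa^{|I|}<\mu$ colours, a bound independent of $A$.

For $B$ as in the claim and $\delta=\sup B$, some $i\in I$ makes $B\cap Y_i^\delta$ cofinal in $B$. Since $B$ is monochromatic, this intersection lies in a member of $\mathcal W_\delta$. ∎

Now let $\mathcal P_\delta$ consist of all subsets of the sets
$$\{\alpha:\exists\beta\in w\ (\alpha<\beta\text{ and }e_\beta(\alpha)\in r)\},\qquad w\in\mathcal W_\delta,\quad r\in\mathcal Q(\chi).$$
Each of these sets is small, so $|\mathcal P_\delta|\le\chi$.

Given $A$, write $\{e_\beta(\alpha):\alpha<\beta\text{ in }A\}=\bigcup_{k<\kappa}r_k$ with $r_k\in\mathcal Q(\chi)$. Colour a pair $\alpha<\beta$ by $d(\alpha)$ together with the least $k$ such that $e_\beta(\alpha)\in r_k$.

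Suppose $B$ is homogeneous with second colour $k$, has no last element, and $\delta=\sup B$ has cofinality other than $\sigma$. By the claim, some $w\in\mathcal W_\delta$ contains a cofinal subset of $B$. Each $\alpha\in B$ lies below some $\beta\in B\cap w$, and then $e_\beta(\alpha)\in r_k$. Thus $B\in\mathcal P_\delta$. ∎

## 5. Proof of Theorem C

Until the last paragraph of this section, assume $\operatorname{cf}\mu=\omega$. Fix infinite cardinals $\mu_n$ increasing to $\mu$.

The main step is Lemma 5, a version of accessibility for disjoint unions that has no uncountable exceptions. It uses minimal representations in the style of Galvin–Hajnal and [1, 1.8 and 2.2], whose properties we prove first.

### 5.1. Exact pairs

Let $\lambda$ be a limit cardinal and let $\theta<\mu$ be regular and uncountable. Let $D$ be a proper $\aleph_1$-complete filter on $\theta$. Two functions are *$D$-distinct* if they differ on a set in $D$.

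Call $g:\theta\to\mathrm{Ord}\setminus\{0\}$ *$D$-large* if, for every $\rho<\lambda$, the product $\prod_tg(t)$ contains $|\rho|$ pairwise $D$-distinct functions. Call $(D,g)$ *exact* if $g$ is $D$-large and no $g'<_Dg$ is. Changing $g$ on a null set, or replacing each $g(t)$ by its cardinality, preserves exactness. For a $D$-positive set $Z$, let $D+Z$ be the filter generated by $D$ and $Z$.

**Lemma 4.**

(a) If $(D,g)$ is exact and $\langle Z_n:n<\omega\rangle$ partitions $\theta$, then $(D+Z_n,g)$ is exact for some positive $Z_n$.

(b) Suppose $(D,g)$ is exact and every $g(t)$ is an infinite cardinal. Then for each $\rho<\lambda$ there is a nowhere zero $g_\rho\in\prod g$ such that $\prod g_\rho$ contains $|\rho|$ pairwise $D$-distinct functions.

(c) Suppose $\nu<\lambda$ and there are $\lambda$ pairwise eventually different functions $\theta\to\nu$. Then there is an exact pair $(D,g)$ such that every $g(t)$ is a limit cardinal $\le\nu$ of cofinality $>\mu$.

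*Proof.* (a) The function $g$ is large for each such $D+Z_n$. Suppose that for every positive $Z_n$ some $g_n<_{D+Z_n}g$ is $(D+Z_n)$-large. Let $g'$ equal $g_n$ on each positive $Z_n$, and $1$ elsewhere. By $\aleph_1$-completeness, $g'<_Dg$. Patching the witnessing functions in the same way shows that $g'$ is $D$-large, a contradiction.

(b) We may assume $\rho$ is a cardinal above $2^\theta$. Take a pairwise $D$-distinct family $\mathcal F\subseteq\prod g$ of size $\rho^+<\lambda$. If some $f\in\mathcal F$ has at least $\rho$ predecessors in $(\mathcal F,<_D)$, then $g_\rho=f+1$ works, after those predecessors are modified on null sets.

Otherwise, the set mapping theorem gives pairwise $<_D$-incomparable $f_\xi\in\mathcal F$ for $\xi<\rho^+$. For $\xi<\eta$ there is $t$ with $f_\eta(t)<f_\xi(t)$, since otherwise $D$-distinctness would give $f_\xi<_Df_\eta$. Colour the pair by such a $t$. Erdős–Rado then yields an infinite descending sequence of ordinals, which is impossible.

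(c) Start with the co-bounded filter $D$. The constant function $\nu$ is large and $<_D$ is well-founded. So there is an exact pair in which all $g(t)$ are cardinals $\le\nu$. By (a) and a change on a null set, we may assume that a single one of the following alternatives holds for all $t$, with a fixed $n$:

1. $g(t)\le\mu_n$;
2. $g(t)=\chi_t^+$ is an infinite successor cardinal;
3. $g(t)$ is an infinite limit cardinal of cofinality $\le\mu_n$;
4. $g(t)$ is a limit cardinal of cofinality $>\mu$.

The first alternative contradicts largeness, since $\mu_n^\theta<\mu$. In the second, (b) shows that $t\mapsto\chi_t$ is large, contradicting exactness.

In the third, $\prod g$ has a pointwise cofinal subset of size $\le\mu_n^\theta<\operatorname{cf}\lambda$. One of its members dominates $g_\rho$ for unboundedly many $\rho<\lambda$. That member is large, again contradicting exactness. So the fourth alternative holds. ∎

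### 5.2. Disjoint unions

Put $X(\lambda)=\{(\rho,\alpha):\alpha<\rho<\lambda\}$. For small $u\subseteq\lambda$, put $X_u=\{(\rho,\alpha):\rho\in u,\ \alpha<\rho\}$.

**Lemma 5.** Let $\lambda$ be a limit cardinal with $\operatorname{cf}\lambda>\mu$. There are $\kappa^*<\mu$ and nonempty families $\mathcal S_u\subseteq[X_u]^{<\mu}$ of size $<\lambda$, for small $u\subseteq\lambda$, with the following property.

For each small set $A$ of ordinals and each map $x:A\to X(\lambda)$, there is $c:[A]^2\to\kappa^*$ such that $x[B]\in\mathcal S_u$ whenever $B\subseteq A$ is homogeneous, $\operatorname{cf}(\operatorname{otp}B)>\omega$, and $x[B]\subseteq X_u$.

*Proof.* We use induction on $\lambda$.

**Case 1.** There are no uncountable regular $\theta<\mu$ and $\nu<\lambda$ satisfying the hypothesis of Lemma 4(c).

Identify $X(\lambda)$, ordered lexicographically, with $\lambda$. Each $X_u$ is then bounded. For $\delta<\lambda$, let $\mathcal T_\delta$ consist of the small $T\subseteq\delta$ such that $\operatorname{cf}(\operatorname{otp}T)>\omega$ and $T\cap\beta\in\mathcal Q(\beta)$ for all $\beta\in T$.

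We check that $|\mathcal T_\delta|<\lambda$. The set $N=\bigcup_{\beta<\delta}\mathcal Q(\beta)$ has size at most $|\delta|\cdot|\mathcal Q(\delta)|<\lambda$. For $T\in\mathcal T_\delta$ of cofinality $\theta$, choose an increasing cofinal sequence $\langle\beta_t:t<\theta\rangle$ in $T$. The function $t\mapsto T\cap\beta_t$ maps $\theta$ into $N$, and its restriction to any unbounded set determines $T$. Different $T$ therefore give eventually different functions. So there are fewer than $\lambda$ such $T$ for each $\theta$, and there are at most $\mu<\operatorname{cf}\lambda$ values of $\theta$.

For each $u$, choose $\delta<\lambda$ with $X_u\subseteq\delta$. Let $\mathcal S_u$ consist of the subsets of $X_u$ that have at most one element or belong to $\mathcal T_\delta$.

Given $x:A\to\lambda$, write $x[A]\cap\beta=\bigcup_{k<\kappa}q_{\beta,k}$ with $q_{\beta,k}\in\mathcal Q(\beta)$, for each $\beta\in x[A]$. Colour $a<b$ by the order relation between $x(a)$ and $x(b)$. If $x(a)<x(b)$, also record the least $k$ with $x(a)\in q_{x(b),k}$.

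On an infinite homogeneous $B$, the map $x$ is constant or strictly increasing. In the latter case there is $k$ with $x[B]\cap\beta\subseteq q_{\beta,k}$ for every $\beta\in x[B]$. In both cases the conclusion follows.

**Case 2.** Such $\theta$ and $\nu$ exist.

Take $(D,g)$ from Lemma 4(c) and write $\lambda_t=g(t)$. The induction hypothesis for $\lambda_t$ gives $\kappa_t^*$ and families $\mathcal S_v^t$. By Lemma 4(a) and a change on a null set, we may assume $\kappa_t^*\le\mu_n$ for a fixed $n$ and all $t$. Put $\kappa^*=\mu_n^\theta$.

For each $\rho<\lambda$, take $g_\rho$ from Lemma 4(b), together with pairwise $D$-distinct $f_{\rho,\alpha}\in\prod g_\rho$ for $\alpha<\rho$. Define $\Phi_t:X(\lambda)\to X(\lambda_t)$ by
$$\Phi_t(\rho,\alpha)=(g_\rho(t),f_{\rho,\alpha}(t)).$$
It maps $X_u$ into $X_{u_t}$, where $u_t=\{g_\rho(t):\rho\in u\}$.

Choose a maximal pairwise $D$-distinct family
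$$\mathcal G_u\subseteq\prod_{t<\theta}\mathcal S^t_{u_t}.$$
Since $|\mathcal S^t_{u_t}|<\lambda_t$ for all $t$, exactness gives $|\mathcal G_u|<\lambda$. For $s\in\mathcal G_u$ and $D$-positive $Z\subseteq\theta$, put
$$W(s,Z)=\{y\in X_u:\Phi_t(y)\in s(t)\text{ for all }t\in Z\}.$$
Let $\mathcal S_u$ consist of $\emptyset$ and all subsets of those $W(s,Z)$ that are small. Then $|\mathcal S_u|\le|\mathcal G_u|\cdot2^\theta\cdot\mu<\lambda$.

Given $x:A\to X(\lambda)$, let $c_t$ be the colouring supplied by induction for $\Phi_t\circ x$. Let $c$ be the product of the $c_t$. Suppose $B$ and $u$ are as in the statement. Then $\Phi_t[x[B]]\in\mathcal S^t_{u_t}$ for every $t$. By maximality of $\mathcal G_u$, there are $s\in\mathcal G_u$ and a positive $Z$ with
$$s(t)=\Phi_t[x[B]]\quad\text{for all }t\in Z.$$
Hence $x[B]\subseteq W(s,Z)$.

For fixed $\rho$, the map $\alpha\mapsto f_{\rho,\alpha}\restriction Z$ is injective, because $Z$ is positive. Therefore $|W(s,Z)|\le|u|\cdot|B|^\theta<\mu$, and $x[B]\in\mathcal S_u$. ∎

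### 5.3. Completion of the proof

Let $\lambda$ be singular and $\lambda_0=\operatorname{cf}\lambda$. Let $\langle\mathcal P^0_\xi:\xi<\lambda_0\rangle$ witness $\mathrm{Acc}_\mu(\lambda_0,\mathfrak d)$ with $\kappa_0$ colours.

Fix an increasing continuous cofinal $h:\lambda_0\to\lambda$ with $h(0)=0$. For $\alpha<\lambda$, let $p(\alpha)$ be the $\xi$ with $h(\xi)\le\alpha<h(\xi+1)$. Define an injection $x:\lambda\to X(\lambda)$ by
$$x(\alpha)=(h(p(\alpha)+1),\alpha).$$
For small $v\subseteq\lambda_0$, put $u(v)=\{h(\xi+1):\xi\in v\}$. With $\mathcal S_u$ from Lemma 5, define
$$\mathcal V_\delta=\mathcal P^0_{p(\delta)}\cup\{\{\xi\}:\xi\le p(\delta)\},$$
$$\mathcal P_\delta=\{B\in[\delta]^{<\mu}:x[B]\in\mathcal S_{u(v)}\text{ for some }v\in\mathcal V_\delta\}.$$
Since $|\mathcal V_\delta|<\operatorname{cf}\lambda$, we have $|\mathcal P_\delta|<\lambda$.

Given a small $A\subseteq\lambda$, let $c^0$ be the accessibility colouring for $p[A]$. Colour a pair $\alpha<\beta$ from $A$ by the following data:

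- its colour from Lemma 5, applied to $x\restriction A$;
- whether $p(\alpha)=p(\beta)$;
- the value $c^0(p(\alpha),p(\beta))$, if $p(\alpha)<p(\beta)$.

Let $B$ be homogeneous without a last element, and suppose $\delta=\sup B$ has uncountable cofinality outside $\mathfrak d$. If $p$ is constant on $B$, then $p[B]\in\mathcal V_\delta$. Otherwise $p$ is strictly increasing on $B$. Then $p[B]$ is $c^0$-homogeneous, with supremum $p(\delta)$ of cofinality $\operatorname{cf}\delta$, so again $p[B]\in\mathcal V_\delta$. Lemma 5 gives $x[B]\in\mathcal S_{u(p[B])}$. Thus $B\in\mathcal P_\delta$.

Finally, suppose $\operatorname{cf}\mu>\omega$. Choose an increasing continuous sequence $\langle\mu^i:i<\operatorname{cf}\mu\rangle$ of strong limit cardinals above $\kappa_0$, cofinal in $\mu$. For each $i$ of cofinality $\omega$, the case just proved gives $\mathrm{Acc}_{\mu^i}(\lambda,\mathfrak d\cup\{\aleph_0\})$ with fewer than $\mu^i$ colours. By Fodor's lemma, a single bound below $\mu$ on the number of colours works for unboundedly many $i$. At each $\delta$, take the union of the families for these $i$. It has size $<\lambda$, since $\operatorname{cf}\lambda>\mu$. ∎

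## 6. Proof of Proposition D

This is a compactness argument of the kind used by Solovay and Shelah to refute square principles.

Put $\theta=\operatorname{cf}\chi$ and $\lambda=\chi^+$. Suppose $\kappa$, $\langle\mathcal P_\delta\rangle$ and colourings $c_A$ witness $\mathrm{Acc}_\mu(\lambda,\mathfrak d)$, with $\theta\notin\mathfrak d$. Choose a strongly compact $\rho$ with $\kappa+\theta<\rho<\mu$.

Fix a fine $\rho$-complete ultrafilter on $[\lambda]^{<\rho}$. Let $c(\alpha,\beta)$ be the value of $c_A(\alpha,\beta)$ for almost all $A$. Every $c$-homogeneous $B$ of order type $\theta$ is $c_A$-homogeneous for some $A\supseteq B$, and so belongs to $\mathcal P_{\sup B}$.

Take a uniform $\rho$-complete ultrafilter $U$ on $\lambda$. There are $k<\kappa$ and $H\in U$ such that, for every $\alpha\in H$,
$$H_\alpha=\{\beta>\alpha:c(\alpha,\beta)=k\}\in U.$$
We have $\chi^{<\theta}=\chi$. So we can recursively choose distinct $\alpha_s\in H$, for $s\in{}^{<\theta}\chi$, with $\alpha_s\in H_{\alpha_r}$ for every proper initial segment $r$ of $s$.

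The branches of this tree give $\chi^\theta>\chi$ distinct homogeneous sets of order type $\theta$. All are bounded by a single $\delta^*<\lambda$. This contradicts $|\bigcup_{\delta\le\delta^*}\mathcal P_\delta|\le\chi$. ∎

## 7. Proof of Theorem E

We follow Shelah's route from accessibility to guessing, and from guessing to the black box [1, 4]; compare [6, §2]. The cofinality $\aleph_0$ is handled by a partial square.

**Lemma 6.** Suppose $\lambda^{<\mu}=\lambda$ and $\mathrm{Acc}_\mu(\lambda,\mathfrak d)$ holds. Let $\theta<\mu$ be regular with $\theta\notin\mathfrak d$, and put $\lambda_0=\operatorname{cf}\lambda$. Assume that $\lambda$ is the successor of a regular cardinal or that $\theta>\aleph_0$.

Then there are $S\subseteq\{\delta<\lambda_0:\operatorname{cf}\delta=\theta\}$, clubs $C_\delta\subseteq\delta$ of order type $\theta$, and families $\mathcal F_\delta\subseteq{}^{C_\delta}\lambda$ of size $<\lambda$, such that every $f:\lambda_0\to\lambda$ satisfies $f\restriction C_\delta\in\mathcal F_\delta$ for stationarily many $\delta\in S$. If $\lambda$ is the successor of a regular cardinal, the $C_\delta$ agree below common non-accumulation points.

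*Proof.* Let $\kappa$ and $\langle\mathcal P_\delta\rangle$ witness accessibility, and put $\tau=(2^{\kappa+\theta})^+<\mu$. Fix an increasing continuous cofinal $h:\lambda_0\to\lambda$, taking the identity if $\lambda$ is regular.

For a set $R$ of size $\lambda$, specified below, list the small partial functions from $\lambda_0$ to $R$ as $\langle s_\alpha:\alpha<\lambda\rangle$, each appearing unboundedly often. Let $\mathcal G_\delta$ be the set of functions of the form $\bigcup_{\alpha\in B}s_\alpha$ with $B\in\mathcal P_{h(\delta)}$. Then $|\mathcal G_\delta|<\lambda$.

**Case 1: $\lambda$ is the successor of a regular cardinal.** Take $R=\lambda$. Shelah's partial square theorem [7, 4.4] gives a stationary set $T\subseteq\lambda$ of points of cofinality $\tau$, and clubs $D_\gamma\subseteq\gamma$ of order type $\tau$ for $\gamma\in T$, which agree below common limit points. By applying $\beta\mapsto\tau\cdot\beta$ and restricting $T$ to its fixed points, we may assume that all elements of the $D_\gamma$ are multiples of $\tau$.

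For a limit point $\beta<\gamma$ of some $D_\gamma$, put
$$D_\beta=D_\gamma\cap\beta,\qquad D_\beta^*=\bigcup_{\alpha\in D_\beta}[\alpha,\alpha+\tau).$$
Let $S$ consist of the $\delta$ of cofinality $\theta$ for which $D_\delta$ is defined and $\zeta_\delta=\operatorname{otp}D_\delta$ is a limit of limit ordinals.

For each such order type $\zeta<\tau$, fix a club $e_\zeta\subseteq\zeta$ of order type $\theta$ consisting of limit ordinals. Copy $e_{\zeta_\delta}$ into $D_\delta$ by the increasing enumeration, and replace each non-accumulation point $\beta$ of the copy by $\beta+\zeta_\delta+1$. The result is a club $C_\delta\subseteq D_\delta^*$ of $\delta$. A shifted point determines $\beta$ and $\zeta_\delta$, hence $D_\beta$, and hence the part of $C_\delta$ below it. This gives the required agreement. Put
$$\mathcal F_\delta=\{g\restriction C_\delta:g\in\mathcal G_\delta,\ C_\delta\subseteq\operatorname{dom}g\}.$$

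Given $f$ and a club $E$, choose $y(\beta)\ge\beta$ with $s_{y(\beta)}=f\restriction D_\beta^*$ whenever $D_\beta^*$ is defined. Shrink $E$ so that its members are closed under $y$. Take $\gamma\in T$ that is a limit point of $E$. Let $K$ be the set of limit points of $D_\gamma$ in $E\cap\gamma$. It is a club of $\gamma$ of order type $\tau$, and $y$ is strictly increasing on it.

By Erdős–Rado, the accessibility colouring of $y[K]$ has a homogeneous set $B$ of order type $\theta$. Its supremum $\delta$ lies in $K\cap S$, and
$$f\restriction D_\delta^*=\bigcup_{\alpha\in B}s_\alpha\in\mathcal G_\delta.$$
So $\delta\in E$ and $f\restriction C_\delta\in\mathcal F_\delta$.

**Case 2: $\theta>\aleph_0$.** Let $S$ be the set of all $\delta<\lambda_0$ of cofinality $\theta$. Let $\mathcal E$ be the set of clubs of $\theta$, and take $R={}^{\mathcal E}\lambda$.

Given $f:\lambda_0\to R$ and a club $E$, recursively choose an increasing continuous sequence $\langle\delta_\xi:\xi<\tau\rangle$ in $E$ and ordinals $\alpha_\xi\in[h(\delta_\xi),h(\delta_{\xi+1}))$ with
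$$s_{\alpha_\xi}=f\restriction\{\delta_\zeta:\zeta\le\xi\}.$$
By Erdős–Rado, $\{\alpha_\xi:\xi<\tau\}$ has a homogeneous subset of order type $\theta$. Let $\xi^*<\tau$ be the supremum of its indices. Then $\delta=\delta_{\xi^*}$ lies in $E\cap S$, and $f\restriction D\in\mathcal G_\delta$ for the club $D=\{\delta_\zeta:\zeta<\xi^*\}$ of $\delta$.

Fix increasing continuous cofinal maps $j_\delta:\theta\to\delta$ for $\delta\in S$. For $e\in\mathcal E$, put $C_\delta^e=j_\delta[e]$ and
$$\mathcal F_\delta^e=\{\langle g(\beta)(e):\beta\in C^e_\delta\rangle:g\in\mathcal G_\delta,\ C_\delta^e\subseteq\operatorname{dom}g\}.$$
Suppose every $e$ fails to give the required guessing, as witnessed by a function $f_e$ and a club $E_e$. Apply the preceding paragraph to $f(\beta)=\langle f_e(\beta):e\in\mathcal E\rangle$ and $E=\bigcap_eE_e$, obtaining $\delta$ and $D$. Then $e=j_\delta^{-1}[D]$ is a club of $\theta$, and $f_e\restriction C_\delta^e\in\mathcal F_\delta^e$. This contradicts $\delta\in E_e$. ∎

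**Lemma 7** (Shelah's separation property [4]). Let $\nu\ge\mu$ and $2\le\sigma<\mu$. There are a set $I$ of size $\le\nu$, a cardinal $\Upsilon<\mu$, and functions $g_a:I\to\sigma$ for $a\subseteq\nu$, such that each $y:I\to\sigma$ differs everywhere from $g_a$ for fewer than $\Upsilon$ sets $a$.

*Proof.* Take a $\kappa$-base $\mathcal Q$ on $\nu$ of size $\nu$, with $\kappa<\mu$, and let $\Upsilon=(\sigma^\kappa)^+$. Let $I$ consist of the pairs $(q,\phi)$ where $q\in\mathcal Q$ and $\phi$ maps the power set of $q$ into $\sigma$. Put $g_a(q,\phi)=\phi(a\cap q)$.

Consider any $\Upsilon$ distinct sets $a\subseteq\nu$. They have distinct traces on some small set, which is a union of at most $\kappa$ members of $\mathcal Q$. Since $\Upsilon>\sigma^\kappa$, they have at least $\sigma$ traces on one of these members $q$. Choose $\phi$ mapping those traces onto $\sigma$. Then one of the sets $a$ satisfies $g_a(q,\phi)=y(q,\phi)$. ∎

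*Proof of Theorem E.* We have $\lambda^\nu=\lambda$ and $\lambda_0>\nu$. By Theorems A and C, Lemma 6 applies to $\theta$. Take $S$, $C_\delta$ and $\mathcal F_\delta$ from it.

Given $\sigma$ and $\langle F_\delta\rangle$, take $I$, $\Upsilon$ and $g_a$ from Lemma 7. Since $|{}^I\lambda|=\lambda$, we may regard the $\mathcal F_\delta$ as guessing functions into ${}^I\lambda$. For $z\in\mathcal F_\delta$, define $y_z:I\to\sigma$ by
$$y_z(i)=F_\delta(\langle z(\beta)(i):\beta\in C_\delta\rangle).$$
As $|\mathcal F_\delta|\cdot\Upsilon<2^\nu$, there is $a_\delta\subseteq\nu$ such that $g_{a_\delta}$ agrees somewhere with each $y_z$. Put $c_i(\delta)=g_{a_\delta}(i)$.

We claim that some $c_i$ is as required. Otherwise, for each $i\in I$ choose $f_i:\lambda_0\to\lambda$ and a club $E_i$ such that $F_\delta(f_i\restriction C_\delta)\ne c_i(\delta)$ for all $\delta\in S\cap E_i$. Let $f(\beta)=\langle f_i(\beta):i\in I\rangle$. There is $\delta\in S\cap\bigcap_iE_i$ with $z=f\restriction C_\delta\in\mathcal F_\delta$. For some $i$,
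$$F_\delta(f_i\restriction C_\delta)=y_z(i)=g_{a_\delta}(i)=c_i(\delta),$$
a contradiction. ∎

## References

1. S. Shelah, *More on the revised GCH and the black box*, Ann. Pure Appl. Logic 140 (2006), 133–160. Numbering follows arXiv:math/0406482, *More on: the revised GCH and middle diamond*.
2. S. Shelah, *The generalized continuum hypothesis revisited*, Israel J. Math. 116 (2000), 285–321.
3. S. Shelah, *Diamonds*, Proc. Amer. Math. Soc. 138 (2010), 2151–2161.
4. S. Shelah, *Middle diamond*, Arch. Math. Logic 44 (2005), 527–560; arXiv:math/0212249.
5. S. Shelah, *Super black boxes revisited*, arXiv:2602.09592.
6. R. Carvalho, T. Inamdar and A. Rinot, *Diamond on ladder systems and countably metacompact topological spaces*, arXiv:2309.13367.
7. S. Shelah, *Reflecting stationary sets and successors of singular cardinals*, Arch. Math. Logic 31 (1991), 25–53.
8. M. Džamonja and S. Shelah, *On squares, outside guessing of clubs and $I_{<f}[\lambda]$*, Fund. Math. 148 (1995), 165–198.
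9. S. Shelah, *Cardinal Arithmetic*, Oxford Logic Guides 29, Oxford University Press, 1994.
10. P. Erdős, A. Hajnal, A. Máté and R. Rado, *Combinatorial Set Theory: Partition Relations for Cardinals*, North-Holland, 1984.
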